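\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\lfr}{\mathfrak l}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Pc}{\mathcal P}

\title[A heat equation for generalized Ricci flow]{A heat equation and generalized Ricci flow\\ on compact Lie groups}
\author{Claude}
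\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected semisimple Lie group with bi-invariant metric $Q$ and Cartan form $\rho$. Chen, Yu, Chen and Ni proved that left-invariant generalized Ricci flows in the classes $\pm[\rho]$ converge, that the standard pair is the only maximum point of generalized scalar curvature in its class, that simple groups carry only standard Bismut--Ricci-flat pairs, and that on products a flow starting with the form $\rho$ can have a nonstandard limit. We give short proofs of all four theorems. Each right-invariant field is an explicit sum of two fields whose squared lengths, in a suitable gauge, are subsolutions of the heat equation. This one identity bounds the flow and produces parallel fields at its limits. The nonstandard limits then come from an invariant wedge.
\end{abstract}

\maketitle

\section{Introduction}

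A Riemannian metric $g$ and a closed three-form $H$ evolve by generalized Ricci flow if
\begin{equation}\label{eq:grf}
 \dot g=-2\Ric(g)+\tfrac12H_g^2,\qquad \dot H=-d\delta_gH .
\end{equation}
Here $H_g^2(U,V)=\sum_{i,j}H(U,e_i,e_j)H(V,e_i,e_j)$ in an orthonormal frame, and $\delta_g$ is the codifferential. The pair $(g,H)$ is \emph{Bismut--Ricci-flat} (BRF) if $\Ric(g)=\frac14H_g^2$ and $\delta_gH=0$. Equivalently, the metric connections $\nabla^\pm$ with torsion $\pm H$ are Ricci-flat. The generalized scalar curvature is $\Sg(g,H)=\scal(g)-\frac1{12}|H|_g^2$, where all tensor norms are sums over all indices. The book \cite{GS} is a general reference.

Throughout, $G$ is a nontrivial compact connected semisimple Lie group, with Lie algebra $\gfr$ and Killing form $B$. We fix a bi-invariant metric $Q$ and put
\[
 \rho(X,Y,Z)=Q([X,Y],Z)\quad(X,Y,Z\in\gfr),\qquad c_Q=|\rho|_Q^2=\tr_Q(-B).
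\]
The pairs $(Q,\pm\rho)$ are BRF and are called \emph{standard}. All pairs below are left-invariant, and $\varepsilon$ is a fixed sign.

Garcia-Fernandez and Streets \cite[Conjecture~4.14]{GS} conjectured that flows with $H_0=\pm\rho$ tend to a standard pair. Fusi, Lafuente and Stanfield \cite{FLS} proved local stability of the standard pairs and found an unstable nonstandard BRF pair in the class $[\rho]$ on a product. They also asked whether the standard pair maximizes $\Sg$. Lauret and Will \cite{LW} asked whether a simple group can carry a nonstandard BRF pair. These problems were settled by Chen, Yu, Chen and Ni \cite{CYCN} in the four theorems that we reprove here. The first concerns convergence.

\begin{maintheorem}\label{thm:flow}
Every left-invariant solution of \eqref{eq:grf} with $[H_0]=\varepsilon[\rho]$ is defined for all $t\ge0$ and stays in a compact set of pairs in this class. As $t\to\infty$ it converges smoothly, with no rescaling and no pullback, to a BRF pair in the same class.
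\end{maintheorem}

The next two describe the maximum of $\Sg$ and the stationary pairs on simple groups.

\begin{maintheorem}\label{thm:max}
If $[H]=\varepsilon[\rho]$, then $\Sg(g,H)\le c_Q/6$, with equality exactly when $(g,H)=(Q,\varepsilon\rho)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:rigid}
Suppose that $\gfr$ is simple, and let $\rho_0$ be the Cartan form of $Q_0=-B$. The left-invariant BRF pairs on $G$ are exactly the pairs $(aQ_0,\pm a\rho_0)$ with $a>0$. For each of them both connections $\nabla^\pm$ are flat.
\end{maintheorem}

The last theorem shows that the conjecture fails on products. Let $K$ be a compact connected simple group with Lie algebra $\kfr$, and let $q$ be minus its Killing form. On $G=K\times K$ take $Q=q\oplus q$ and the left-invariant two-form $\beta((U,V),(U',V'))=q(V,U')-q(U,V')$.

\begin{maintheorem}\label{thm:cartan}
Let $\tau>2$. There is $M_0>\tau^2$ such that for all $M\ge M_0$ the solution starting from
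$g_0=\left(\begin{smallmatrix}M&-\tau\\-\tau&1\end{smallmatrix}\right)\otimes q$ and $H_0=\rho$
is defined for all $t\geq0$ and converges smoothly to
\[
 g_*=\begin{pmatrix}3&-1\\-1&1\end{pmatrix}\otimes q,\qquad H_*=\rho+d\beta .
\]
\end{maintheorem}

The statement in \cite{CYCN} is the case $\tau=3$, and the limit is the pair found in \cite{FLS}.

The proof in \cite{CYCN} has three separate parts. The first uses Hodge theory to attach to each right-invariant field $X$ a coclosed primitive of $\iota_XH$. It sums their squared lengths and those of the fields into an energy, which it differentiates through several integral identities. The second constructs an involution on the Killing algebra of a BRF pair and parametrizes all such pairs in the class $[\rho]$. The third builds a local basin at a degenerate stationary point, and reaches it by comparing exponential and polynomial rates over a long time interval.

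Our proof rests on one pointwise identity. We write $H=\rho+db$ and use the explicit primitive $\xi_X=Q(X,\cdot)-b(X,\cdot)$, which need not be coclosed. If the evolution of $b$ is corrected by a suitable exact form, the fields $X^\pm=\frac12(X\pm\xi_X^\sharp)$ satisfy
\begin{equation}\label{eq:intro}
 |X^+|_g^2-|X^-|_g^2=Q(X,X),\qquad
 (\partial_t-\Delta_g)|X^\pm|_g^2=-2|\nabla^+X^+|_g^2 .
\end{equation}
The maximum principle then bounds $g$, $g^{-1}$ and $b$ at once. At a stationary pair the same identity yields parallel fields, so neither the involution nor the parametrization is needed, and we do not reprove them. On $K\times K$ the identity gives a monotone function. With its help, two sign checks show that an explicit wedge is invariant, and this replaces the basin and the comparison of rates.

Several ideas are taken from \cite{CYCN}, although none of its results is used. They are the measurement of a pair by primitives of $\iota_XH$, the positivity supplied by the Cartan class, the inner product $R$ and endomorphism $N$ of Section~\ref{sec:stationary}, the use of the \L ojasiewicz inequality, and the limit $M\to\infty$ over a fixed time interval. Lemma~\ref{lem:yano} is Yano's formula \cite{Ya} with torsion. Lemma~\ref{lem:killing} is the generalized Killing equation, familiar from gauged sigma models \cite{HS}. The correction of $b$ is in the spirit of DeTurck's trick \cite{De}. Heat identities like \eqref{eq:intro} are classical for Killing fields along Ricci flow. They were obtained for gradients along generalized Ricci flow by Kopfer and Streets \cite{KS}, and for the generalized Hermitian metric along pluriclosed flow by Streets \cite{St} and by Garcia-Fernandez, Jordan and Streets \cite{GJS}.

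Section~\ref{sec:prelim} records two curvature formulas. Section~\ref{sec:heat} proves \eqref{eq:intro} and Theorem~\ref{thm:flow}. Theorems~\ref{thm:max} and~\ref{thm:rigid} are proved in Section~\ref{sec:stationary}, and Theorem~\ref{thm:cartan} in Section~\ref{sec:wedge}.

\section{Preliminaries}\label{sec:prelim}

We first express the Ricci tensor of $\nabla^+$ through first derivatives of vector fields. We then combine the metric and a potential for $H$ into one bilinear form. The substitution $H\mapsto-H$ preserves \eqref{eq:grf}, the BRF condition and $\Sg$, so we take $\varepsilon=1$ from now on.

Let $\nabla$ be the Levi-Civita connection, and define $T$ by $g(T(U,V),W)=H(U,V,W)$. The connections $\nabla^\pm=\nabla\pm\frac12T$ are metric and have torsion $\pm T$. We regard $\nabla^\pm V$ as the endomorphism $Z\mapsto\nabla^\pm_ZV$. Since $H$ is alternating,
\begin{equation}\label{eq:mixed}
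 \tr\nabla^\pm V=\dv V,\qquad \nabla^-_ZU-\nabla^+_UZ=[Z,U].
\end{equation}
Let $\mathcal R^+$ be the curvature of $\nabla^+$, and let $\Ric^+(U,V)$ be the trace of $Z\mapsto\mathcal R^+(Z,U)V$. We use the standard formula \cite{GS,KS}
\begin{equation}\label{eq:ric}
 \Ric^+=\Ric(g)-\tfrac14H_g^2-\tfrac12\delta_gH .
\end{equation}
Thus BRF means $\Ric^+=0$, and a BRF pair has $\Sg=\frac16|H|_g^2$. For $(Q,\rho)$ and left-invariant fields $U,V$, the Koszul formula gives $\nabla^-_UV=0$ and $\nabla^+_UV=[U,V]$. Both connections are then flat, the second by the Jacobi identity. In particular $(Q,\rho)$ is BRF and $\Sg(Q,\rho)=c_Q/6$.

\begin{lemma}\label{lem:yano}
For all vector fields $U,V$,
\begin{equation}\label{eq:yano}
 \Ric^+(U,V)=\dv(\nabla^+_UV)-U(\dv V)-\tr(\nabla^+V\circ\nabla^-U).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=\nabla^+V$. By \eqref{eq:mixed},
\begin{align*}
 \mathcal R^+(Z,U)V&=\nabla^+_Z\nabla^+_UV-\nabla^+_U(AZ)-A(\nabla^-_ZU-\nabla^+_UZ)\\
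 &=\nabla^+_Z(\nabla^+_UV)-(\nabla^+_UA)Z-A(\nabla^-_ZU).
\end{align*}
Take the trace in $Z$.
\end{proof}

Every left-invariant metric has a constant multiple of Haar measure $d\mu$ as its volume form. Hence the divergence does not depend on the metric, and it vanishes on left-invariant fields.

If $[H]=[\rho]$, averaging a primitive of $H-\rho$ gives a left-invariant two-form $b$ with $H=\rho+db$. We say that the bilinear form $E=g-b$ \emph{represents} $(g,H)$. These forms fill the open set $\Pc\subset\gfr^*\otimes\gfr^*$ on which the symmetric part is positive definite. Both $\Ric^+$ and $\Sg$ are rational functions on $\Pc$ without poles. Suppose that
\begin{equation}\label{eq:gauged}
 \dot E=-2(\Ric^++d\theta)
\end{equation}
for some family of left-invariant one-forms $\theta$. By \eqref{eq:ric}, this says that $g$ satisfies its equation in \eqref{eq:grf} and that $\dot b=-\delta_gH+2d\theta$. So $E_t$ represents a solution of \eqref{eq:grf}. On invariant pairs \eqref{eq:grf} is a smooth ODE, and its solutions are unique. Convergence of the coefficients of invariant tensors is the same as smooth convergence on $G$.

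The following gradient formula is known; compare \cite[Corollary~3.3]{FLS}.

\begin{lemma}\label{lem:gradient}
On $\Pc$ one has $d\Sg(\dot E)=-\langle\Ric^+,\dot E\rangle_g$. Along \eqref{eq:gauged}, $\dot\Sg=2|\Ric^+|_g^2$.
\end{lemma}

\begin{proof}
The variation of $\scal$ is $-\langle\Ric,\dot g\rangle$ plus the divergence of a left-invariant field, which is zero. The variation of $|H|^2$ is $2\langle H,d\dot b\rangle-3\langle H_g^2,\dot g\rangle$. Integration by parts gives $\langle H,d\dot b\rangle=3\langle\delta_gH,\dot b\rangle$, since both sides are constant on $G$. Therefore
\[
 \dot\Sg=-\langle\Ric-\tfrac14H_g^2,\dot g\rangle-\tfrac12\langle\delta_gH,\dot b\rangle=-\langle\Ric^+,\dot g-\dot b\rangle .
\]
Adding an exact form to $E$ does not change $\Sg$, so the term $d\theta$ does not contribute to $\dot\Sg$.
\end{proof}

\section{A heat equation and global convergence}\label{sec:heat}

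In this section we choose the form $\theta$ in \eqref{eq:gauged}, derive \eqref{eq:intro} and prove Theorem~\ref{thm:flow}.

Let $\lfr$ be the Lie algebra of right-invariant vector fields. Evaluation at the identity $e$ identifies it with $\gfr$, up to the sign of the bracket. Its elements preserve every left-invariant tensor, and their $Q$-products are constant. For $E\in\Pc$ and $X\in\lfr$ set
\[
 \xi_X=Q(X,\cdot)-b(X,\cdot),\qquad X^\pm=\tfrac12(X\pm\xi_X^\sharp),
\]
where $\sharp$ refers to $g$. Then $X=X^++X^-$, and for every tangent vector $Y$
\begin{equation}\label{eq:pm}
 2g(X^+,Y)=(E+Q)(X,Y),\qquad 2g(X^-,Y)=(E-Q)(Y,X).
\end{equation}
Thus $X\mapsto X^\pm$ are left-invariant endomorphisms of $TG$. Since $b$ is skew,
\begin{equation}\label{eq:pairing}
 g(X^+,Y^+)-g(X^-,Y^-)=\tfrac12\bigl(\xi_X(Y)+\xi_Y(X)\bigr)=Q(X,Y)\qquad(X,Y\in\lfr).
\end{equation}

\begin{lemma}\label{lem:killing}
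For $X\in\lfr$ and all vectors $U,V$,
\begin{equation}\label{eq:killing}
 g(\nabla^+_UX^+,V)+g(\nabla^-_VX^-,U)=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $Y,Z\in\lfr$ we have $d(Q(X,\cdot))(Y,Z)=-Q(X,[Y,Z])=\rho(X,Y,Z)$, because the bracket of $\lfr$ is opposite to that of $\gfr$. Also $d\iota_Xb=-\iota_Xdb$, because $\mathcal L_Xb=0$. Hence $d\xi_X=\iota_XH$. The Levi-Civita terms in \eqref{eq:killing} add up to
\[
 \tfrac12(\mathcal L_Xg)(U,V)+\tfrac12d\xi_X(U,V)=\tfrac12H(X,U,V).
\]
The torsion terms add up to $\frac12H(U,X^+,V)-\frac12H(V,X^-,U)=-\frac12H(X,U,V)$.
\end{proof}

The fields in $\lfr$ trivialize $TG$, so the formula
\begin{equation}\label{eq:theta}
 \theta(X)=\dv X^+\qquad(X\in\lfr)
\end{equation}
defines a one-form $\theta$. It depends smoothly on $E$. It is left-invariant, because left translations preserve $E$, $Q$ and $\lfr$. From now on \eqref{eq:gauged} denotes the ODE on $\Pc$ with this choice of $\theta$.

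\begin{proposition}\label{prop:heat}
Along \eqref{eq:gauged}, every $X\in\lfr$ satisfies
\begin{equation}\label{eq:heat}
 (\partial_t-\Delta_g)|X^\pm|_g^2=-2|\nabla^+X^+|_g^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:pairing}, the two functions $|X^\pm|^2$ differ by a constant. By \eqref{eq:pm}, the one-form dual to $X^+$ has time derivative $\frac12\dot E(X,\cdot)$. Hence
\[
 \partial_t|X^+|^2=\dot E(X,X^+)-\dot g(X^+,X^+)=\dot E(X^-,X^+).
\]
We compute the three terms of \eqref{eq:yano} for $U=X^-$ and $V=X^+$. By \eqref{eq:killing}, for every vector $Z$,
\[
 g(\nabla^+_{X^-}X^+,Z)=-g(\nabla^-_ZX^-,X^-)=-\tfrac12Z|X^-|^2 .
\]
So the first term is $-\frac12\Delta|X^-|^2$. Since $\mathcal L_X\theta=0$, Cartan's formula gives the second term as
\[
 -X^-(\theta(X))=d\theta(X,X^-)=-d\theta(X^-,X^+).
\]
Finally, \eqref{eq:killing} says that $-\nabla^-X^-$ is the transpose of $\nabla^+X^+$, so the third term is $|\nabla^+X^+|^2$. Altogether,
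\[
 (\Ric^++d\theta)(X^-,X^+)=-\tfrac12\Delta|X^-|^2+|\nabla^+X^+|^2 .
\]
Multiplication by $-2$ gives \eqref{eq:heat}.
\end{proof}

\begin{corollary}\label{cor:compact}
Every solution of \eqref{eq:gauged} is defined for all $t\ge0$ and stays in a compact subset of $\Pc$.
\end{corollary}

\begin{proof}
By \eqref{eq:heat} and the maximum principle, $\max_G|X^\pm|_g$ does not increase. So there is $\lambda$, depending only on $E_0$, with $|X^+|_g+|X^-|_g\le\sqrt\lambda$ at all times and for all $Q$-unit $X\in\lfr$. Both $|X|_g$ and $|\xi_X|_g$ are then at most $\sqrt\lambda$, and $1=\xi_X(X)\le\sqrt\lambda\,|X|_g$. Consequently
\[
 \lambda^{-1}Q\le g_t\le\lambda Q,\qquad |(Q-b_t)(X,Y)|=|\xi_X(Y)|\le\lambda
\]
for all $Q$-unit $X,Y\in\lfr$. These inequalities define a compact subset of $\Pc$, so the solution extends to all positive times.
\end{proof}

To pass from compactness to convergence we use the \L ojasiewicz inequality \cite{Lo}: if $f$ is real analytic near a point $p$ of a Euclidean space, then $|f-f(p)|^\alpha\le C|df|$ near $p$, for some $\alpha\in(0,1)$ and $C>0$.

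\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Represent $(g_0,H_0)$ by $E_0$ and solve \eqref{eq:gauged}. Corollary~\ref{cor:compact} gives global existence and compactness. By Lemma~\ref{lem:gradient}, $\Sg(E_t)$ increases to a finite limit $\sigma$. Put $u(t)=\sigma-\Sg(E_t)\ge0$.

The accumulation points of $E_t$ form a compact set on which $\Sg=\sigma$. Cover it by finitely many open sets on which $|\Sg-\sigma|\le1$ and a \L ojasiewicz inequality holds, and let $\alpha$ be the largest of the exponents. For large $t$ the solution lies in the union of these sets. The metrics $g_t$ are uniformly equivalent, so Lemma~\ref{lem:gradient} gives $u^\alpha\le C|\Ric^+|_g$ for large $t$. As long as $u>0$, it follows that
\[
 -\frac d{dt}u^{1-\alpha}=2(1-\alpha)u^{-\alpha}|\Ric^+|_g^2\ge\frac{2(1-\alpha)}{C}\,|\Ric^+|_g .
\]
If $u$ reaches zero, then $\Ric^+=0$ from that time on. In both cases $\int_0^\infty|\Ric^+|_g\,dt<\infty$.

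By \eqref{eq:grf} and \eqref{eq:ric}, $(\dot g,\dot H)$ is the image of $\Ric^+$ under a fixed linear map. Hence $(g_t,H_t)$ converges, and its limit lies in the compact set found above. The integrable function $|\Ric^+|_g$ converges as well, so its limit is zero and the limiting pair is BRF.
\end{proof}

\section{Parallel fields, the maximum and rigidity}\label{sec:stationary}

We now apply \eqref{eq:heat} to a stationary pair, for which the flow \eqref{eq:gauged} moves only the potential $b$. Call $E\in\Pc$ \emph{parallel} if $\nabla^+X^+=0$ for all $X\in\lfr$. By \eqref{eq:killing}, $\nabla^-X^-=0$ then holds too.

\begin{lemma}\label{lem:parallel}
Every BRF pair with $[H]=[\rho]$ is represented by a parallel $E$. Every stationary point of \eqref{eq:gauged} is parallel.
\end{lemma}

\begin{proof}
Choose a basis $X_i$ of $\lfr$ and put $\mathcal D(E)=\sum_i\int_G|\nabla^+X_i^+|^2d\mu$. This function is continuous, and it vanishes exactly at the parallel forms. Integrating \eqref{eq:heat} over $G$ gives
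\[
 \frac d{dt}\sum_i\int_G|X_i^+|^2d\mu=-2\mathcal D(E_t).
\]
Thus $\mathcal D(E_t)$ is integrable on $[0,\infty)$. By Corollary~\ref{cor:compact}, every solution has a parallel accumulation point. This proves the second assertion. If $E_0$ represents a BRF pair, then all $E_t$ and their accumulation points represent that same pair, which proves the first.
\end{proof}

The next proposition recovers the algebraic data introduced in \cite[Section~4]{CYCN}. We write $B$ also for the Killing form of $\lfr$, which agrees with that of $\gfr$ under evaluation at $e$.

\begin{proposition}\label{prop:structure}
Let $E$ be parallel. Then $R(X,Y)=g(X^+,Y^+)$ is an ad-invariant inner product on $\lfr$ with $R\ge Q$. The equation $(NX)^+_e=-X^-_e$ defines a Lie algebra endomorphism $N$ of $\lfr$, and
\begin{equation}\label{eq:structure}
 R(X,Y)-R(NX,NY)=Q(X,Y),\qquad |H|_g^2=\tr_R(-B).
\end{equation}
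If $N=0$, then $E=Q$.
\end{proposition}

\begin{proof}
The functions $g(X^+,Y^+)$ are constant because the fields are parallel, and $R\ge Q$ by \eqref{eq:pairing}. So $X\mapsto X^+_e$ is an isometry from $(\lfr,R)$ onto $(T_eG,g)$. Thus $N$ is well defined, and \eqref{eq:pairing} at $e$ is the first identity in \eqref{eq:structure}.

The endomorphisms $Y\mapsto Y^\pm$ of $TG$ are left-invariant, so $[X,Y^\pm]=[X,Y]^\pm$ for $X,Y\in\lfr$. Differentiating the constant $g(Y^+,Z^+)$ along the Killing field $X$ shows that $R$ is ad-invariant. By \eqref{eq:mixed}, a $\nabla^+$-parallel field commutes with a $\nabla^-$-parallel field. Therefore $[X^\pm,Y^\pm]=[X,Y^\pm]=[X,Y]^\pm$. Evaluating the torsion of $\nabla^\pm$ on its parallel fields gives
\begin{equation}\label{eq:torsion}
 T(X^\pm,Y^\pm)=\mp[X,Y]^\pm .
\end{equation}
At $e$ we obtain
\[
 (N[X,Y])^+=-[X,Y]^-=-T(X^-,Y^-)=-T\bigl((NX)^+,(NY)^+\bigr)=[NX,NY]^+ ,
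\]
so $N$ preserves brackets. In an $R$-orthonormal basis $X_i$, equation \eqref{eq:torsion} and ad-invariance give
\[
 |H|_g^2=\sum_{i,j}\bigl|[X_i,X_j]\bigr|_R^2=-\sum_i\tr\ad_{X_i}^2=\tr_R(-B).
\]
Finally, if $N=0$, then $X^-_e=0$ for all $X$, and $E=Q$ by \eqref{eq:pm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $(g_\infty,H_\infty)$ be the limit of the flow from $(g,H)$, and represent it by a parallel form. Since $R\ge Q$ and $-B$ is positive definite, Lemma~\ref{lem:gradient} and \eqref{eq:structure} give
\[
 \Sg(g,H)\le\Sg(g_\infty,H_\infty)=\tfrac16\tr_R(-B)\le\tfrac16\tr_Q(-B)=\frac{c_Q}6 .
\]
Equality in the first inequality makes $\Ric^+$ vanish along the flow, so that $(g,H)=(g_\infty,H_\infty)$. Equality in the second forces $R=Q$, as one sees in a $Q$-orthonormal basis that diagonalizes $R$. Then $N=0$ by \eqref{eq:structure}, and the pair is $(Q,\rho)$. This pair does attain the bound.
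\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $(g,H)$ be BRF. The third real cohomology of a compact simple group is spanned by $[\rho_0]$; see \cite{CE}. After changing the sign of $H$ if necessary, we may write $[H]=a[\rho_0]$ with $a\ge0$.

If $a=0$, then $H$ is harmonic and exact, so $H=0$ and $g$ is Ricci-flat. By Bochner's theorem, Killing fields of a compact Ricci-flat manifold are parallel, and so they commute. This is impossible because $\lfr$ is not abelian.

Hence $a>0$. Take $Q=aQ_0$ and represent the pair by a parallel form. Since $\lfr$ is simple, $N$ is zero or an automorphism, and $R$ is a multiple of $B$. An automorphism would preserve $R$, contradicting \eqref{eq:structure}. So $N=0$ and $(g,H)=(aQ_0,a\rho_0)$. The converse and the flatness were checked in Section~\ref{sec:prelim}.
\end{proof}

\section{An invariant wedge and nonstandard limits}\label{sec:wedge}

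Let $G=K\times K$. We work in the four-parameter family of \cite[Section~7]{FLS}, with coordinates adapted to the pair $(g_*,H_*)$. We exhibit a forward invariant wedge whose closure contains no other stationary point, and then show that the solutions of Theorem~\ref{thm:cartan} enter it.

Write $\gfr=\mathbb R^2\otimes\kfr$. The bracket is $[f\otimes U,f'\otimes V]=ff'\otimes[U,V]$, where $\mathbb R^2$ is multiplied componentwise. All matrices in this section refer to the basis $f_1=(1,1)$, $f_2=(0,1)$, for which $f_1$ is the unit and $f_2^2=f_2$. In this basis $Q=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\otimes q$ and $\beta=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\otimes q$. Consider the family
\begin{equation}\label{eq:family}
 g=P\otimes q,\quad P=\begin{pmatrix}a&-w\\-w&y\end{pmatrix}>0,\quad b=(1+v)\beta,\quad
 E=\begin{pmatrix}a&1+v-w\\-1-v-w&y\end{pmatrix}\otimes q .
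\end{equation}
The pair $(g_*,H_*)$ has coordinates $(a,y,v,w)=(2,1,0,0)$. The initial pair of Theorem~\ref{thm:cartan} has coordinates
\begin{equation}\label{eq:initial}
 (a,y,v,w)=(M+1-2\tau,\;1,\;-1,\;\tau-1),\qquad \det P=M-\tau^2 .
\end{equation}

From $db(X,Y,Z)=-\sum_{\rm cyc}b([X,Y],Z)$ we find that $H(f_j\otimes U,f_k\otimes V,f_l\otimes W)$ equals $h_{jkl}\,q([U,V],W)$, where $h$ is symmetric and
\[
 h_{111}=2,\qquad h_{112}=h_{122}=-v,\qquad h_{222}=1 .
\]
The Koszul formula then gives
\[
 \nabla^\pm(f_j\otimes V)=-\tfrac12P^{-1}(A_j\pm C_j)\otimes\ad_V
\]
on left-invariant fields, where $(A_j)_{kl}=P(f_lf_j,f_k)-P(f_jf_k,f_l)+P(f_kf_l,f_j)$ and $(C_j)_{kl}=h_{jkl}$. Explicitly,
\[
 A_1=\begin{pmatrix}a&-w\\-w&-w\end{pmatrix},\quad
 A_2=\begin{pmatrix}-w&-w\\2y+w&y\end{pmatrix},\quad
 C_1=\begin{pmatrix}2&-v\\-v&-v\end{pmatrix},\quad
 C_2=\begin{pmatrix}-v&-v\\-v&1\end{pmatrix}.
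\]
Let $(A,C)=\tr(P^{-1}AP^{-1}C)$, a symmetric bilinear form on $2\times2$ matrices. For left-invariant fields only the last term of \eqref{eq:yano} survives, and so
\[
 \Ric^+(f_j\otimes V,f_k\otimes W)=\tfrac14(A_j-C_j,A_k+C_k)\,q(V,W).
\]
Conjugation by the diagonal subgroup preserves $E$ and $Q$, and hence $\theta$. It fixes no nonzero element of $\gfr^*$, so $\theta=0$. Therefore \eqref{eq:gauged} preserves the family \eqref{eq:family} and reads
\begin{equation}\label{eq:system}
 \begin{aligned}
 2\dot a&=(C_1,C_1)-(A_1,A_1),&\qquad 2\dot v&=(C_1,A_2)-(A_1,C_2),\\
 2\dot y&=(C_2,C_2)-(A_2,A_2),&\qquad 2\dot w&=(A_1,A_2)-(C_1,C_2).
 \end{aligned}
\end{equation}

Proposition~\ref{prop:heat} supplies a monotone function for this system. Let $X\in\lfr$ have the value $f_2\otimes U$ at $e$, with $q(U,U)=1$. By \eqref{eq:pm}, the value of $4|X^-|_g^2$ at $e$ is
\begin{equation}\label{eq:m}
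 m=(v-w,\;y-1)\,P^{-1}\,(v-w,\;y-1)^{\mathsf T}.
\end{equation}
Translating another point to $e$ only replaces $U$ by another unit vector. So $4|X^-|_g^2=m$ on all of $G$, and $m$ is nonincreasing by \eqref{eq:heat}.

\begin{lemma}\label{lem:wedge}
The set $\mathcal W=\{v>0,\ w>0,\ m\le\frac12\}$ is forward invariant under \eqref{eq:system}.
\end{lemma}

\begin{proof}
When $v=0$, the matrices $C_1=\diag(2,0)$ and $C_2=\diag(0,1)$ each have one nonzero entry. When $w=0$, the matrix $P$ is diagonal and $(A_1,A_2)=0$. Substitution in \eqref{eq:system} gives
\begin{align}
 2(\det P)^2\,\dot v&=w\bigl(2y(y+w)+a(a+w)\bigr)&&\text{when }v=0,\label{eq:facev}\\
 2a^2y^2\,\dot w&=v\bigl(a^2+2y^2-2vay\bigr)&&\text{when }w=0.\label{eq:facew}
\end{align}
In particular the surface $v=w=0$ is invariant, and no other solution reaches it in finite time. Since $m$ does not increase, it suffices to show that $\dot v>0$ when $v=0<w$, and that $\dot w>0$ when $w=0<v$ and $m\le\frac12$.

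The first claim is clear from \eqref{eq:facev}. For the second, \eqref{eq:m} becomes $v^2/a+(y-1)^2/y\le\frac12$. Hence $2v^2\le a$ and $y\le2$, so that
\[
 (2vay)^2\le2a^3y^2\le4a^3y\le a^4+4a^2y^2<(a^2+2y^2)^2 .
\]
Thus the right-hand side of \eqref{eq:facew} is positive.
\end{proof}

\begin{lemma}\label{lem:limit}
A stationary point of \eqref{eq:system} with $v\ge0$ and $m\le\frac12$ equals $(2,1,0,0)$.
\end{lemma}

\begin{proof}
The form $E$ is parallel by Lemma~\ref{lem:parallel}. Identify $\lfr$ with $\gfr$ by evaluation at $e$. By \eqref{eq:pm}, the endomorphism of Proposition~\ref{prop:structure} is determined by
\begin{equation}\label{eq:N}
 (E+Q)(NX,Y)=-(E-Q)(Y,X).
\end{equation}
So $N=n\otimes\mathrm{Id}$ for a linear map $n$ of $\mathbb R^2$, and $n$ is multiplicative because $N$ preserves brackets. Therefore $nf_1$ and $nf_2$ are idempotents, that is, elements of $\{0,1\}^2$.

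Fix a unit vector $U\in\kfr$ and put $X_j=f_j\otimes U$. Then
\[
 Q(NX_2,NX_2)\le R(NX_2,NX_2)=|X_2^-|_g^2=m/4<1 .
\]
The left-hand side is an integer, so $NX_2=0$ and $m=0$. This means that $y=1$, $v=w$ and $E(\cdot,X_2)=Q(\cdot,X_2)$. Now \eqref{eq:N} with $X=X_1$ and $Y=X_2$ gives
\[
 2Q(NX_1,X_2)=2+v+w=2(1+v).
\]
The number $Q(NX_1,X_2)$ is the second coordinate of $nf_1$, so it is $0$ or $1$. Since $v\ge0$, we get $v=w=0$. The first equation of \eqref{eq:system} then becomes $0=4a^{-2}-1$, so $a=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
\emph{The system at $a=\infty$.} Put $s=1/a$, so that $\dot s=-s^2\dot a$ and
\[
 P^{-1}=\frac1{y-sw^2}\begin{pmatrix}sy&sw\\sw&1\end{pmatrix}.
\]
In the matrices $A_j$ and $C_j$, the variable $a$ occurs only in the first column of $A_1$, which is also the first column of $P$. Hence the four matrices $P^{-1}A_j$ and $P^{-1}C_j$ extend smoothly to the region $y>sw^2$ of $(s,y,v,w)$-space, and so does \eqref{eq:system}. At $s=0$ these matrices are lower triangular, and only $P^{-1}A_1$ has a nonzero upper left entry. Every pairing in \eqref{eq:system} other than $(A_1,A_1)$ is then the product of the lower right entries of its arguments, divided by $y^2$. On the invariant hyperplane $s=0$ we obtain
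\[
 2y^2\dot y=1-y^2,\qquad 2y^2\dot v=w-yv,\qquad 2y^2\dot w=v-yw .
\]
The solution starting at $(y,v,w)=(1,-1,\tau-1)$ is
\[
 y=1,\qquad v=\tfrac12(\tau-2-\tau e^{-t}),\qquad w=\tfrac12(\tau-2+\tau e^{-t}).
\]
Since $\tau>2$, there is a time $t_0>0$ at which $v$ and $w$ are both positive.

\emph{Entry into the wedge.} By continuous dependence on $s(0)$, the solution with initial data \eqref{eq:initial} also has $v(t_0)>0$ and $w(t_0)>0$ when $M$ is large. By \eqref{eq:m} we have $m(0)=\tau^2/(M-\tau^2)$, which is at most $\frac12$ when $M\ge3\tau^2$. So for all large $M$ the solution lies in $\mathcal W$ at time $t_0$, and it stays there by Lemma~\ref{lem:wedge}.

\emph{The limit.} By Theorem~\ref{thm:flow}, $(g_t,H_t)$ converges smoothly to a BRF pair. The coordinates $(a,y,v,w)$ are coefficients of $g$ and $H$, so they converge to a stationary point of \eqref{eq:system} with $v\ge0$ and $m\le\frac12$. By Lemma~\ref{lem:limit}, the limit is $(g_*,H_*)$.
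\end{proof}

\end{document}
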